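\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tinv}{\mathbf{inv}}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\tjump}{\mathbf{jump}}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\tdisp}{\mathbf{disp}}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\lucky}{lucky}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\critic}{critical}
\newcommand{\T}{\mathcal T}

\begin{document}
\title[Spanning Trees and Parking Functions]{A Type-Preserving Bijection Between Spanning Trees and Parking Functions of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A19, 05C30}

\begin{abstract}
In 2008, H. Shin \cite{Shi} found a bijection from forests to parking functions that turns the numbers of inversions of the individual vertices into the numbers of jumps of the individual cars. We extend his theorem and his bijection to every connected multigraph, with jumps defined by chip-firing. This refines the theorems of Perkinson--Yang--Yu and Gaydarov--Hopkins, which compare only totals. We also show that the more obvious extension, with displacements as jumps, holds for all labelings of a simple graph exactly when every block is a complete graph or a cycle.
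\end{abstract}
\maketitle

\section{Introduction}

Kreweras \cite{Kre} proved that there are as many forests on $[n]$ with $k$ inversions as parking functions of length $n$ with sum $\binom{n+1}2-k$. Stanley \cite[Exercise 6.4]{Sta} asked for a nonrecursive bijection, and the one found by Shin \cite{Shi} proves considerably more. Let $\tinv(F)$ record how many vertices have $0,1,2,\dots$ smaller descendants, and let $\tjump(P)$ record how many cars pass $0,1,2,\dots$ occupied spaces. Shin's main theorem says that
\begin{equation}\label{shin}
(\tinv,\tree)(F)=(\tjump,\critic)(\varphi(F)).
\end{equation}
Here $\tree$ counts components, and $\critic$ counts the cars that leave no empty space on their right when they park.

Later work went in two directions. The first stays with complete graphs, possibly with multiple edges. Guedes de Oliveira and Las Vergnas \cite{GL} gave a second answer to Stanley's question. Shin and Zeng \cite{SZ} treated $(a,\bar b)$-parking functions when $b$ divides $a$. Stanley and Yin \cite{SY} added leaves to the joint distribution of inversions, leaders and components.

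The second direction concerns an arbitrary graph $G=(V,E)$ and the $G$-parking functions of Postnikov and Shapiro \cite{PS}. Perkinson, Yang and Yu \cite{PYY} found a bijection $T\leftrightarrow P$ with spanning trees such that
\begin{equation}\label{total}
\inv(T)=|E|-|P|,
\end{equation}
where $\inv(T)$ is Gessel's $\kappa$-number \cite{Ges} and $|P|$ is the sum of $P$. Gaydarov and Hopkins \cite{GH} extended it to multigraphs, and Cori and Le Borgne \cite{CL} had earlier obtained \eqref{total} for external activity. These theorems compare totals and do not contain \eqref{shin}.

There is an obstacle to having both. Join a root $n+1$ to every vertex of the path $1,2,\dots,n$. One spanning tree has $n-1$ inversions at a single vertex, while all parking functions take their values in $\{1,2,3\}$. So for $n\ge4$ the jumps in \eqref{shin} cannot be differences between a parking function and an outcome that is itself a parking function, however the outcome is chosen.

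We therefore define jumps in a new way. A car first changes places with the sink, by chip-firing, and only then drives as far as it can. With this definition we prove the following.
\begin{itemize}
\item Equation \eqref{shin} holds for every connected multigraph, through an explicit bijection that also satisfies \eqref{total}. On the complete graph, the four statistics and the bijection are Shin's (Theorem~\ref{main}).
\item If inversions are replaced by external activities, each vertex is matched with the car of the same label (Theorem~\ref{label}).
\item With activities, ordinary displacements can serve as jumps on a class of graphs that covers the $(a,\bar b)$-parking functions for all $a$ and $b$ (Theorem~\ref{ab}). With inversions, they can serve for all labelings of a simple graph exactly when its blocks are complete graphs and cycles (Theorem~\ref{class}).
\end{itemize}

The idea of changing the sink by a level-preserving chip-firing bijection is due to Perrot and Pham \cite{PP}, who work with recurrent configurations. Lemma~\ref{move} is a version of it for parking functions. We prove it from Lemma~\ref{split}, which combines Dhar's burning algorithm \cite{Dha} with the two-sink picture behind avalanche waves \cite{IKP}. Cutting a tree at an edge of its root goes back to Kreweras and Gessel. Beissinger and Peled \cite{BP} gave a bijection for the total external activity on complete graphs.

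\section{Preliminary}

Throughout, $G=(V,E)$ is a connected graph on $V=[n+1]$, without loops but possibly with multiple edges. We write $e(u,A)$ for the number of edges joining $u$ to a vertex or set $A$, and $e(S)$ for the number of edges of the induced subgraph $G[S]$. The edges at a vertex $r$ are listed by increasing other end, parallel edges being taken in a fixed order. The \emph{$k$-th edge from $r$ to $A$} refers to this order.

Let $T$ be a rooted spanning tree of some $G[S]$. Every vertex counts as its own descendant. For a non-root vertex $v$ with parent $r$, let $\inv(T:v)$ be the number of edges of $G$ from $r$ to descendants of $v$ that precede the tree edge $rv$. In a simple graph, this is the number of descendants $u<v$ adjacent to $r$. The sum of these numbers is the $\kappa$-number $\inv(T)$, and $\lead(T)$ counts the vertices with $\inv(T:v)=0$.

Let $\T(G)$ be the set of spanning trees of $G$ rooted at $n+1$, and let $\tree(T)$ be the degree of the root. For $G=K_{n+1}$, deleting the root gives the forests on $[n]$ with their usual statistics.

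\subsection*{Parking algorithm}
Let $s\in S\subseteq V$, and let $P$ be a function from $S-s$ to the positive integers. A nonempty set $U\subseteq S-s$ is \emph{overloaded} if
\[
P(u)>e(u,S\setminus U)\qquad\text{for all }u\in U.
\]
A union of overloaded sets is overloaded. If there is no overloaded set, $P$ is a \emph{parking function with sink $s$}, and we write $P\in PF(S,s)$. The set $PF(\{s\},s)$ consists of the empty function. Put $PF(G)=PF(V,n+1)$.

Start with $D=\{s\}$ and repeat the following as long as possible. Take the smallest $c\in S\setminus D$ with $P(c)\le e(c,D)$, park it at the space $q_c=e(c,D)$, and add it to $D$. This is Dhar's algorithm, run in one of the orders of \cite{CP}. If it stalls, then $S\setminus D$ is overloaded. If it does not, the first vertex of $U$ to be parked shows that $U$ is not overloaded. Hence it parks every vertex exactly when $P\in PF(S,s)$.

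The \emph{displacement} of $c$ is $\disp(P:c)=q_c-P(c)$. The displacements add up to $e(S)-|P|$. In $K_{n+1}$, the $k$-th step gives the space $k$ to the earliest remaining car whose preference is at most $k$. So $PF(K_{n+1})$ is the set of classical parking functions, and the displacements are the classical jumps.

\subsection*{Splitting and joining}
Fix distinct $r,s\in S$ and put $W=S\setminus\{r,s\}$. Let $Z$ be the set of positive integer functions $z$ on $W$ such that every nonempty $U\subseteq W$ contains some $u$ with $z(u)\le e(u,S\setminus U)$. Let $Y$ be the set of tuples $y=(A,Q,B,R)$ with
\[
S=A\sqcup B,\quad s\in A,\quad r\in B,\quad Q\in PF(A,s),\quad R\in PF(B,r).
\]
Let $\alpha(y)$ be the function on $W$ equal to $Q$ on $A-s$ and to $R+e(\cdot,A)$ on $B-r$.

\begin{lem}\label{split}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item The map $\alpha$ is a bijection from $Y$ to $Z$.
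\item The elements of $PF(S,s)$ are exactly the functions
\begin{equation}\label{join}
P|_W=\alpha(y),\qquad P(r)=e(r,A)-j,
\end{equation}
where $y\in Y$ and $0\le j<e(r,A)$.
\item If $r=\max(S-s)$, then $\disp(P:r)=j$, and every other vertex has the same displacement in $P$ as in $Q$ or $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $z$, call a set $U$ with $r\in U\subseteq S-s$ \emph{closed} if $z(u)>e(u,S\setminus U)$ for all $u\in U-r$. The set $\{r\}$ is closed, and unions of closed sets are closed. So there is a largest closed set.

Let $z=\alpha(y)$. If $U\subseteq S-s$ meets $A$, then $U\cap A$ is not overloaded for $Q$, so
\begin{equation}\label{meets}
z(u)\le e(u,A\setminus U)\le e(u,S\setminus U)\quad\text{for some }u\in U\cap A.
\end{equation}
If instead $U\subseteq B-r$, then for $u\in U$ we have
\begin{equation}\label{misses}
z(u)-e(u,S\setminus U)=R(u)-e(u,B\setminus U).
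\end{equation}
These two facts give $z\in Z$. The set $B$ is closed because $R$ is positive, and by \eqref{meets} it is the largest closed set. Thus $z$ determines $y$.

Conversely, let $z\in Z$, let $B$ be its largest closed set, and put $A=S\setminus B$. The function $Q=z|_{A-s}$ has no overloaded set $U$ in $G[A]$, since $U\cup B$ would be closed. The function $R=z-e(\cdot,A)$ is positive on $B-r$, and it has no overloaded set by \eqref{misses}. Hence $z=\alpha(A,Q,B,R)$.

(b) If $P\in PF(S,s)$, then $P|_W\in Z$, so $P|_W=\alpha(y)$ for some $y$. As $B$ is not overloaded, $P(r)\le e(r,A)$. For the converse, \eqref{meets} and \eqref{misses} leave only the sets with $r\in U\subseteq B$. For these, $P(r)\le e(r,A)\le e(r,S\setminus U)$.

(c) While $D\subseteq A$, no vertex of $B-r$ can be parked. While $D\subsetneq A$, some vertex of $A\setminus D$ can be parked, and it is smaller than $r$. So the algorithm first runs as it does for $Q$, and then parks $r$ at $e(r,A)$. Afterwards $e(u,D)-P(u)=e(u,D\cap B)-R(u)$ for $u\in B-r$, so it runs as it does for $R$.
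\end{proof}

Passing from $P$ to $(A,Q,B,R,j)$ is called \emph{splitting at $r$}, and the reverse is called \emph{joining}. The number $j$ is the largest amount by which $P(r)$ can be raised within $PF(S,s)$. Summing \eqref{join} gives
\begin{equation}\label{level}
e(S)-|P|=\bigl(e(A)-|Q|\bigr)+\bigl(e(B)-|R|\bigr)+j.
\end{equation}

\subsection*{Moving the sink}
Think of $P\in PF(S,r)$ as piles of chips. To \emph{move the sink from $r$ to $s$}, transfer the pile on $s$ to $r$ and declare $s$ to be the sink. Then run the following loop.
\begin{quote}
while there is an overloaded set do
\begin{enumerate}[i)]
\item take the largest overloaded set $U$;
\item send one chip along every edge from $U$ to $S\setminus U$;
\item hand the chips that reach $s$ over to $r$.
\end{enumerate}
end do
\end{quote}
This procedure does not use the order of the vertices. We call $r$ and $s$ \emph{twins in $S$} if $e(u,r)=e(u,s)$ for all $u\in W$.

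\begin{lem}\label{move}
The loop stops. Moving the sink from $r$ to $s$ is a bijection $PF(S,r)\to PF(S,s)$ that preserves $|P|$, and its inverse is moving the sink from $s$ to $r$. If $r$ and $s$ are twins in $S$, the loop is not entered.
\end{lem}

\begin{proof}
Write a function on $S-r$ or $S-s$ as a pair $(z,t)$, where $z$ is its restriction to $W$ and $t$ is its remaining value. The initial transfer does not change this pair. Let $\beta(y)$ be equal to $Q+e(\cdot,B)$ on $A-s$ and to $R$ on $B-r$. By Lemma~\ref{split}, applied also with $r$ and $s$ interchanged, both $\alpha$ and $\beta$ are bijections $Y\to Z$. Moreover, inside $\Omega=Z\times\{1,2,\dots\}$ we have
\begin{align*}
PF(S,s)&=\{(\alpha(y),t):t\le e(r,A)\},\\
PF(S,r)&=\{(\beta(y),t):t\le e(s,B)\}.
\end{align*}
If $t>e(r,A)$, then $B$ is overloaded for $(\alpha(y),t)$, and it is the largest overloaded set by \eqref{meets}. One pass of the loop is therefore
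\[
\Phi:(\alpha(y),t)\longmapsto\bigl(\beta(y),\ t-e(r,A)+e(s,B)\bigr).
\]
This is a bijection from $\Omega\setminus PF(S,s)$ onto $\Omega\setminus PF(S,r)$, and it preserves the number of chips. By symmetry, $\Phi^{-1}$ is one pass of the loop for the opposite move.

Start from $P\in PF(S,r)$. Since $\Phi$ is injective and $P$ is not in its image, the iterates $P,\Phi(P),\dots$ are distinct. Only finitely many pairs have $|P|$ chips, so some iterate lies in $PF(S,s)$. No iterate other than $P$ lies in $PF(S,r)$, so the opposite move retraces the sequence and stops exactly at $P$. The same holds with $r$ and $s$ interchanged. Finally, the transposition of two twins is an automorphism of $G[S]$, so in that case the transfer already gives a parking function.
\end{proof}

To \emph{slide} the sink to a vertex $v$ means to move it repeatedly to the next larger or next smaller vertex of $S$, in the direction of $v$, until it reaches $v$.

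\subsection*{Unparking algorithm}
A \emph{lot} is a triple $(S,r,P)$ with $P\in PF(S,r)$. Every non-sink vertex of a lot carries a car. When the sink moves from $r$ to $s$, the car on $s$ goes to $r$.

Given $P\in PF(G)$, start with the single lot $(V,n+1,P)$, with car $c$ on vertex $c$. As long as some lot $(S,r,P)$ has at least two vertices, put $m=\max(S-r)$ and perform the following \emph{round}.
\begin{enumerate}[(U1)]
\item Move the sink from $r$ to $m$.
\item Split at $r$, obtaining $(A,Q,B,R,j)$. The car now on $r$ makes $j$ \emph{jumps} and leaves. The lot is replaced by $(A,m,Q)$ and $(B,r,R)$.
\item Slide the sink of $A$ down to the end $v$ of the $(j+1)$-th edge from $r$ to $A$.
\end{enumerate}
Different lots do not interact, so the order in which they are treated is irrelevant.

Let $\jump(P:c)$ be the number of jumps of car $c$. A car is \emph{lucky} if it makes no jump, and \emph{critical} if it leaves from the vertex $n+1$. The numbers of such cars are $\lucky(P)$ and $\critic(P)$. By \eqref{level} and Lemma~\ref{move}, the total number of jumps is
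\begin{equation}\label{sum}
\jump(P)=|E|-|P|.
\end{equation}

Step (U3) is there because $\kappa$-inversions depend on the root of each subtree. If it is omitted in every round, we write $\jump^*(P:c)$ for the resulting number of jumps. The step never affects the lot containing $n+1$, so both versions have the same critical cars.

\section{The Map $\varphi:\T(G)\to PF(G)$}

The parking function $\varphi(T)$ is built in one pass over the vertices of $T$.
\begin{enumerate}[(1)]
\item For each non-root vertex $v$, let $m(v)$ be its largest descendant. List these vertices by increasing $m(v)$. Vertices with the same $m(v)$ form a path, which is listed from bottom to top.
\item Make every vertex a lot by itself.
\item Go through the list. At the turn of $v$, whose parent is $r$, let $A$ and $B$ be the lots containing $v$ and $r$. Merge them as follows.
\begin{enumerate}[i)]
\item Slide the sink of $A$ from $v$ up to $m(v)$.
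\item Join $A$ and $B$ by \eqref{join}, with $s=m(v)$ and $j=\inv(T:v)$.
\item Move the sink from $m(v)$ to $r$.
\end{enumerate}
\item One lot remains, and its parking function is $\varphi(T)$.
\end{enumerate}
Each vertex is listed after its proper descendants. Hence, at the turn of $v$, the lot $A$ consists of the descendants of $v$ and has sink $v$, while $B$ has sink $r$. Also $0\le\inv(T:v)<e(r,A)$. So step (3) is well defined.

For example, let $G$ be $K_5$ without the edges $13$ and $45$, and let $T=\{52,21,14,23\}$. Then $\inv(T:2)=1$, and there is no other inversion. The list is $3,4,1,2$. In the table, $*$ marks the sink and a dot marks a vertex outside the lot.
\[
\begin{array}{ccc|ccc}
v&r&j&\text{after i)}&\text{after ii)}&\text{after iii)}\\ \hline
3&2&0&(\cdot,\cdot,*,\cdot,\cdot)&(\cdot,1,*,\cdot,\cdot)&(\cdot,*,1,\cdot,\cdot)\\
4&1&0&(\cdot,\cdot,\cdot,*,\cdot)&(1,\cdot,\cdot,*,\cdot)&(*,\cdot,\cdot,1,\cdot)\\
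1&2&0&(1,\cdot,\cdot,*,\cdot)&(1,2,2,*,\cdot)&(1,*,2,2,\cdot)\\
2&5&1&(1,3,1,*,\cdot)&(1,3,1,*,2)&(1,3,1,2,*)
\end{array}
\]
Chips are fired only once, in the last row, when the sink moves from $2$ to $3$. The transfer gives $(1,2,*,2,\cdot)$, for which $\{1,2,4\}$ is overloaded, and the loop turns this into $(1,3,*,1,\cdot)$. We obtain $\varphi(T)=(1,3,1,2)$.

\section{The Inverse Map $\varphi^{-1}:PF(G)\to\T(G)$}

Run the unparking algorithm on $P$, and in each round record the $(j+1)$-th edge from $r$ to $A$. Let $\psi(P)$ be the set of recorded edges. For $P=(1,3,1,2)$ above, the cars $4,3,1,2$ leave with $1,0,0,0$ jumps, and the recorded edges are $52,21,14,23$.

\begin{thm}\label{inverse}
The map $\varphi$ is a bijection, and $\psi$ is its inverse.
\end{thm}

\begin{proof}
Both constructions make sense for any $G[S]$ and any root $r\in S$. We prove the statement in this generality by induction on $|S|$, the case $|S|=1$ being trivial.

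Let $m=\max(S-r)$. Consider the triples $(A,B,j)$ with
\begin{equation}\label{triple}
S=A\sqcup B,\qquad m\in A,\qquad r\in B,\qquad 0\le j<e(r,A),
\end{equation}
and let $rv$ denote the $(j+1)$-th edge from $r$ to $A$. By Lemmas~\ref{split} and~\ref{move}, one round is a bijection
\begin{equation}\label{round}
PF(S,r)\longrightarrow\bigsqcup_{(A,B,j)}PF(A,v)\times PF(B,r).
\end{equation}
Its inverse is the merging in step (3) of $\varphi$.

In a spanning tree $T$ of $G[S]$, delete the first edge $rv$ of the path from $r$ to $m$. This gives a triple \eqref{triple} with $j=\inv(T:v)$, a spanning tree $T_A$ of $G[A]$ rooted at $v$, and a spanning tree $T_B$ of $G[B]$ rooted at $r$. Every choice of these data comes from exactly one $T$.

The vertex $v$ is last in the list of $T$, and the rest of the list interleaves the lists of $T_A$ and $T_B$. So $\varphi(T)$ is obtained by merging $\varphi(T_A)$ and $\varphi(T_B)$. By \eqref{round} and induction, $\varphi$ is a bijection. The first round applied to $\varphi(T)$ records $rv$ and returns $\varphi(T_A)$ and $\varphi(T_B)$. Hence $\psi(\varphi(T))=T$.
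\end{proof}

\section{Statistics}

Let $\theta_T(v)$ be the car that leaves $\varphi(T)$ in the round that records the edge between $v$ and its parent. Each round removes one car and records one edge, so $\theta_T$ is a permutation of $[n]$.

\begin{lem}\label{theta}
For every $v\in[n]$, we have $\inv(T:v)=\jump(\varphi(T):\theta_T(v))$. The car $\theta_T(v)$ is critical if and only if $v$ is a child of $n+1$.
\end{lem}

\begin{proof}
In the proof of Theorem~\ref{inverse}, the car of the first round makes $\inv(T:v)$ jumps and leaves from the parent of $v$. Every other non-root vertex has the same parent and descendants in $T$ as in $T_A$ or $T_B$. Both claims follow by induction.
\end{proof}

We say that $G$ is \emph{threshold} if there are integers $a_u\ge0$ such that $e(u,v)=a_u$ whenever $u<v$. For simple graphs, these are the usual threshold graphs with a suitable labeling.

\begin{lem}\label{classical}
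If $G$ is threshold, then $\jump^*(P:c)=\disp(P:c)$ for every car $c$. If $G=K_{n+1}$, then also $\jump(P:c)=\disp(P:c)$, the critical cars are those of \cite{Shi}, and $\varphi$ is the map of \cite{Shi}.
\end{lem}

\begin{proof}
Suppose that $r$ and $m$ are twins in a lot $(S,r,P)$. By Lemma~\ref{move}, steps (U1) and (U2) amount to splitting $P$ at $m$ and then interchanging the names of the two sinks $r$ and $m$. By Lemma~\ref{split}(c), the number of jumps of the leaving car is its displacement, and all other cars keep their displacements.

When (U3) is omitted, the sink of every lot is its largest vertex. In a threshold graph, the two largest vertices of a set are twins in it. This proves the first claim.

In $K_{n+1}$ any two vertices are twins. Step (U3) then only carries the cars and their values from $A-m$ to $A-v$, preserving their order, so it changes no displacement. This proves the second claim. The cars that stay in the lot of $n+1$ are those parked to the right of the car that has just left it. So the critical cars are the right-to-left maxima of the row of parked cars, as in \cite{Shi}.

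Finally, let $A$ be the component of a forest that contains $n$, and let $v$ be its root. Shin's map gives car $n$ the preference $|A|-\inv(T:v)$. It takes the preferences on $A-n$ from the forest on $A-v$, relabeled in order. It adds $|A|$ to the preferences that come from the other components. This is our last merging, so the two maps agree by induction.
\end{proof}

The \emph{type} of a finite family of nonnegative integers is the sequence $(k_0,k_1,\dots)$, where $k_i$ is the number of members equal to $i$. Let $\tinv(T)$, $\tjump(P)$ and $\tdisp(P)$ be the types of the families $\inv(T:v)$, $\jump(P:c)$ and $\disp(P:c)$.

\begin{thm}[Main Theorem]\label{main}
For every connected loopless multigraph $G$ on $[n+1]$, the map $\varphi:\T(G)\to PF(G)$ is a bijection with
\[
(\tinv,\tree)(T)=(\tjump,\critic)(\varphi(T))
\]
and $\inv(T)=|E|-|\varphi(T)|$. For $G=K_{n+1}$, this is Shin's theorem \eqref{shin}.
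\end{thm}

\begin{proof}
The map is bijective by Theorem~\ref{inverse}. By Lemma~\ref{theta}, the permutation $\theta_T$ sends the vertices with $i$ inversions onto the cars with $i$ jumps, and the children of the root onto the critical cars. The formula for $\inv(T)$ follows from \eqref{sum}. The last sentence follows from Lemma~\ref{classical}.
\end{proof}

\begin{cor}
For every $G$,
\[
\sum_{T\in\T(G)}q^{\inv(T)}u^{\lead(T)}t^{\tree(T)}
=\sum_{P\in PF(G)}q^{|E|-|P|}u^{\lucky(P)}t^{\critic(P)}.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{main}, noting that $\lead$ and $\lucky$ are the entries $k_0$ of the two types.
\end{proof}

The relabeling $\theta_T$ disappears if we use external activity. Let $T$ be a spanning tree of $G[S]$, and let $c\in S$ with $c<\max S$. Let $A_c$ be the component of $c$ after deleting from $T$ all vertices larger than $c$. Let $\pi(c)$ be the smallest vertex outside $A_c$ that is joined to $A_c$ by an edge of $T$. Define $\act(T:c)$ as the number of edges of $G$ from $\pi(c)$ to $A_c$ that precede this tree edge.

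These numbers add up to Tutte's external activity. Indeed, order $E$ by listing the edges at $n+1$, then the remaining edges at $n$, and so on. A non-tree edge $ru$ with $r>u$ is first in the cycle that it closes exactly when $r$ is the largest vertex of that cycle and $ru$ precedes its other edge at $r$. This says that $ru$ is counted by $\act(T:c)$, for a unique $c$ with $\pi(c)=r$ and $u\in A_c$.

\begin{thm}\label{label}
For every $G$, there is a bijection $\varphi^*:\T(G)\to PF(G)$ such that
\[
\act(T:c)=\jump^*(\varphi^*(T):c)\qquad\text{for all }c\in[n].
\]
Car $c$ is critical if and only if $\pi(c)=n+1$.
\end{thm}

\begin{proof}
We define the inverse map by recording edges as for $\psi$, but omitting (U3). We use induction on the size of a lot $(S,r,P)$ with $r=\max S$. One round is now a bijection onto the disjoint union of the sets $PF(A,m)\times PF(B,r)$ over the triples \eqref{triple}. Both new sinks are the largest vertices of their lots, and the remaining cars have not moved. The decomposition $T\mapsto(A,B,j,T_A,T_B)$ shows, as before, that we obtain a bijection.

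The leaving car is $m$, and it leaves from $r$. On the tree side, $A_m=A$, $\pi(m)=r$ and $\act(T:m)=j$. For $c\in B-r$, the data $A_c$ and $\pi(c)$ are the same in $T$ as in $T_B$. For $c\in A-m$, the set $A_c$ is the same in $T$ as in $T_A$. Its only possible additional neighbor in $T$ is $r$, which exceeds every vertex of $A$, so $\pi(c)$ is also the same. This completes the induction.
\end{proof}

On threshold graphs this gives an extension of the formula of Gessel and Seo \cite{GS} for lucky cars. Shin's refinement of that formula is the case $a_i=1$, $u_i=u$.

\begin{cor}
Let $G$ be threshold with all $a_i\ge1$, and put $b_i=a_i-1+u_i$. Then
\[
\sum_{P\in PF(G)}t^{\critic(P)}\prod_{\disp(P:c)=0}u_c
=t\,b_1\prod_{i=2}^n\bigl(a_1+\dots+a_{i-1}+(n-i+1+t)\,b_i\bigr).
\]
\end{cor}

\begin{proof}
Iterating the decomposition above identifies $T$ with two pieces of data. The first is a decreasing tree on $[n+1]$ with parent function $\pi$, in which $A_c$ is the set of descendants of $c$. The second is a free choice of numbers $0\le\act(T:c)<e(\pi(c),A_c)=\sum_{k\in A_c}a_k$. With the labels reversed, the hook formula of F\'eray, Goulden and Lascoux \cite[Theorem 1.1]{FGL} states that
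\[
\sum_\pi\prod_{c=1}^n\Bigl(x_{\pi(c)}\sum_{k\in A_c}y_{ck}\Bigr)
=x_{n+1}y_{11}\prod_{i=2}^n\Bigl(y_{ii}\sum_{k=i}^{n+1}x_k+x_i\sum_{k<i}y_{ik}\Bigr).
\]
Put $x_{n+1}=t$ and all other $x_k=1$, and put $y_{cc}=b_c$ and $y_{ck}=a_k$ for $k<c$. By Theorem~\ref{label} and Lemma~\ref{classical}, the left side becomes the required sum.
\end{proof}

\section{Displacements}

We now ask how far one can go with displacements alone. In the next theorem the sink is named $0$, so that it is the smallest vertex.

\begin{thm}\label{ab}
Let $G$ be a connected graph on $V=\{0,\dots,n\}$ with $e(u,v)=a_u$ for $1\le u<v$, the edges at $0$ being arbitrary. There is a bijection $T\mapsto P$ from its spanning trees to $PF(V,0)$ such that $\tdisp(P)$ is the type of the numbers $\act(T:c)$.
\end{thm}

\begin{proof}
We treat all sets $S\ni0$ by induction on $|S|$. Let $r=\max S>0$. Split $P\in PF(S,0)$ at $r$, and cut $T$ at the first edge of its path from $r$ to $0$. Both decompositions are indexed by the triples \eqref{triple}, with $0$ in place of $m$.

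By Lemma~\ref{split}(c), the displacements of $P$ are $j$ together with those of $Q$ and $R$. As in the proof of Theorem~\ref{label}, the activities of $T$ are $j=\act(T:\max A)$ together with those of $T_A$ and $T_B$. Match $T_A$ with $Q$ by induction. The graph $G[B]$ is threshold and its sink is its largest vertex, so Theorem~\ref{label} and Lemma~\ref{classical} match $T_B$ with $R$. If $G[B]$ is disconnected, there is neither a $T_B$ nor an $R$.
\end{proof}

If $e(0,v)=a$ and $a_u=b$ throughout, then $PF(V,0)$ is the set of $(a,\bar b)$-parking functions, and the spanning trees are the colored forests of \cite{SZ}. The displacements are the distances driven beyond the preferred positions on a street with spaces at $a,a+b,a+2b,\dots$. No divisibility condition is needed.

For inversions the answer is mostly negative. A \emph{block} is a maximal connected subgraph with no cut vertex of its own.

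\begin{thm}\label{class}
For a connected simple graph $G$ with $n+1$ vertices, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every labeling of $G$ by $[n+1]$, the distribution of $\tinv$ on $\T(G)$ equals that of $\tdisp$ on $PF(G)$.
\item Every block of $G$ is a complete graph or a cycle.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b). The label of the root plays no role in either statistic, so we allow any root. For a complete graph, use Theorem~\ref{main} and Lemma~\ref{classical}. For a cycle, the totals are $0$ or $1$ and determine the types, so Theorem~\ref{main} applies again.

Otherwise $G$ is the union of smaller connected graphs $G_1$ and $G_2$ sharing one vertex $w$, with the root in $G_1$. Root $G_2$ at $w$. A spanning tree of $G$ is a pair of spanning trees, and each vertex has the same number of inversions in its part as in $G$. In the parking algorithm, no vertex of $G_2-w$ enters $D$ before $w$. So the run on $G$ interleaves the runs on $G_1$ and $G_2$. A parking function of $G$ is therefore a pair of parking functions with the same displacements, and (a) follows by induction.

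Now assume (a). We first prove the following statement.
\begin{quote}
$(*)$ If $u,v$ are adjacent and both have neighbors in a connected set $S\subseteq V\setminus\{u,v\}$, then $e(u,S)=e(v,S)$.
\end{quote}
The constant function $\mathbf1$ is the only parking function of total displacement $|E|-n$. Let $T_0$ be the depth-first search tree that always proceeds to the largest unvisited neighbor. Each non-tree edge joins a vertex to a descendant of one of its children, and that descendant is smaller than the child. So every non-tree edge is an inversion of $T_0$. Thus $\inv(T_0)=|E|-n$, and $\tinv(T_0)$ depends only on the root and the edges of $T_0$. By (a), $\tinv(T_0)=\tdisp(\mathbf1)$ for every labeling.

Suppose $(*)$ fails. Then some $r\in S$ is adjacent to exactly one of $u,v$. Let $L$ be the set of vertices outside $S\cup\{u,v\}$ that are adjacent to exactly one of $u,v$, and let $M$ be the set of the other vertices outside $S\cup\{u,v\}$. Assign increasing labels to the sets
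\[
S-r,\qquad M,\qquad\{u,v\},\qquad L,\qquad\{r\}
\]
in this order. Compare two such labelings that differ only by interchanging $u$ and $v$.

The search starts at $r$ and stays in $L\cup\{r\}$ until it reaches $u$ or $v$. It therefore never chooses between $u$ and $v$. Their labels are consecutive, so both labelings give the same $T_0$.

The parking algorithm for $\mathbf1$ first parks $S-r$ and then a subset of $M$, in the same way for both labelings. At this moment the numbers $a=e(u,D)$ and $b=e(v,D)$ are positive and different. Next it parks the smaller of $u,v$, then a set $X\subseteq M$, and then the larger of $u,v$. Each vertex of $M$ is adjacent to both or neither of $u,v$. Hence $X$ and its displacements are the same for both labelings, and so is the rest of the run. With $k=e(u,X)=e(v,X)$, the displacements of $u$ and $v$ form the multiset $\{a-1,b+k\}$ in one labeling and $\{b-1,a+k\}$ in the other. The number $\min(a,b)-1$ belongs to only one of them. So $\tdisp(\mathbf1)$ changes while $\tinv(T_0)$ does not. This contradiction proves $(*)$.

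Suppose now that a block $H$ is neither complete nor a cycle. If $H$ contains a triangle, let $C$ be a maximal clique containing it. Otherwise let $C$ be the vertex set of a shortest cycle of $H$, which has no chord. In both cases $|C|\ge3$ and $C\ne V(H)$. Since $H$ is $2$-connected, some connected set $N\subseteq V(H)\setminus C$ has at least two neighbors in $C$. Choose $N$ as small as possible.

Some vertex of $C$ is not adjacent to $N$. For $|N|=1$, this follows from the maximality of the clique or from the absence of triangles. For $|N|\ge2$, minimality shows that $N$ is a path whose ends have one neighbor each in $C$ and whose inner vertices have none.

We can therefore choose adjacent $u,v\in C$ such that $u$ is adjacent to $N$ and $v$ is not, and a third vertex $x\in C$ adjacent to $N$. Put $S=N\cup\{x\}$ in the clique case and $S=N\cup(C\setminus\{u,v\})$ in the cycle case. Then $S$ is connected, $e(u,S)\ge2$ and $e(v,S)=1$, contrary to $(*)$.
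\end{proof}

Shin's correspondence between vertices and cars thus exists on every graph, although in general the jumps cannot be displacements. We leave open the cost of moving the sink between vertices that are not twins. The proof of Lemma~\ref{move} bounds the number of passes by $|Z|$, and we do not claim a polynomial bound.

\end{document}
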